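\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A sharp criterion for non-concentration]{A sharp criterion for
non-concentration of quasimodes on Liouville tori}
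\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every dimension, the Liouville tori of a completely
integrable Hamiltonian with the following property: for every
quantization whose subprincipal symbol is a real function of the
actions, the wavefront set of a quasimode either misses the torus or
contains it. The Hessian of the Hamiltonian must vanish on no nonzero
resonance vector, and on the span of the resonances it must be definite
or of rank one. Under this condition we prove a control estimate with
the optimal loss $h^{-2}$. Whenever it fails, we construct a
self-adjoint quantization and an $O(h^\infty)$ quasimode whose wavefront
set is a nonempty proper subset of the torus. This removes the
hypothesis of Lagrangian regularity from a theorem of Wunsch, and
replaces quasi-convexity by a necessary and sufficient condition.
\end{abstract}

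\maketitle

\section{Introduction}
Which subsets of phase space can carry the eigenfunctions, or the
approximate eigenfunctions, of an operator with completely integrable
classical flow? Propagation of singularities tells us that their
semiclassical wavefront set $\WF_h$ is closed and flow invariant. On a
Liouville torus with rationally independent frequencies this settles the
matter: $\WF_h$ misses the torus or contains it. A resonant torus has
many invariant subsets, yet Wunsch \cite{Wunsch} showed that in two
dimensions the same dichotomy holds there, given a convexity hypothesis.
In this paper we find the exact condition for the dichotomy in all
dimensions.

Let $X$ be a compact $n$-manifold, and let $P$ be a semiclassical
pseudodifferential operator on half-densities, with Weyl symbol
$p+hp_1+O(h^2)$.\footnote{See \cite{Zworski} for the calculus
$\Psi_h(X)$, wavefront sets and semiclassical measures. The principal
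symbol $p$ is independent of $h$. The lower order terms may depend on
$h$, subject to uniform symbol estimates. Unmarked norms, and error
terms such as $Pu=O(h^\infty)$, refer to $L^2$.} We do not require $P$
to be self-adjoint. With $\torus^n=\RR^n/2\pi\ZZ^n$, we assume that
\begin{enumerate}[label=(\Alph*)]
\item\label{hypA} $p$ is real, and near a torus $\lag\subset p^{-1}(0)$
there are action-angle variables $(\theta,I)\in\torus^n\times\RR^n$ in
which $\lag=\{I=0\}$ and $p=p(I)$.
\item\label{hypB} Near $\lag$, the subprincipal symbol $p_1$ is real and
independent of $\theta$.
\end{enumerate}
The frequency vector, Hessian form and \emph{resonance lattice} of
$\lag$ are
$$
\omega=\nabla p(0),\qquad q(\xi)=\tfrac12\, p''(0)\xi\cdot\xi,\qquad
\Lambda=\{k\in\ZZ^n: k\cdot\omega=0\}.
$$
Let $\Lambda_\RR\subset\omega^\perp$ be the real span of $\Lambda$. When
$\omega\neq0$, one calls $p$ \emph{isoenergetically nondegenerate} if
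$q$ is nondegenerate on $\omega^\perp$, and \emph{quasi-convex} if $q$
is positive definite there. Our starting point is the following
result.\footnote{Footnotes in \cite{Wunsch} also allow $p_1$ to be
constant merely on $\lag$. We do not treat that variant.}

\begin{theorem}[\cite{Wunsch}]\label{theorem:W}
Assume \ref{hypA}, with $p$ quasi-convex and $p_1$ a real constant. Let
$\norm u=1$ and $\WF_h u\subset\lag$.
\begin{enumerate}
\item If $u$ is a Lagrangian distribution associated with $\lag$ and
$Pu=O(h^{2+\delta})$ for some $\delta>0$, then the principal symbol of
$u$ has support $\lag$.
\item If $n=2$ and $Pu=O(h^\infty)$, then $\WF_h u=\lag$.
\end{enumerate}
\end{theorem}

For $-\Delta+V$ on flat tori, observability from every open set was
proved by Burq--Zworski \cite{BZ} in dimension two and by
Anantharaman--Maci\`a \cite{AM} in general; see Burq--Zhu \cite{BurqZhu}
for recent results on rough potentials and sets. The work closest to
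ours is that of Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AFM}.
For self-adjoint $O(h^2)$ perturbations of $p(hD)$ with definite
Hessian, in any dimension, they prove observability and absolute
continuity of semiclassical measures. They also discuss weaker
sufficient conditions, and show that isoenergetic nondegeneracy is not
enough when $n\geq3$. In their example $q$ vanishes at a nonzero point
of $\Lambda$.

The condition that decides the question is:
\begin{enumerate}[label=(\Alph*),start=3]
\item\label{hypC} $q(k)\neq0$ for all $k\in\Lambda\setminus\{0\}$, and
the restriction of $q$ to $\Lambda_\RR$ is either definite or of rank
one.
\end{enumerate}
We regard \ref{hypC} as satisfied if $\Lambda=\{0\}$. It is implied by
quasi-convexity.

\begin{theorem}\label{theorem:control}
Assume \ref{hypA}--\ref{hypC}, and let $B\in\Psi_h(X)$ be elliptic at
some point of $\lag$. There exist $A\in\Psi_h(X)$, elliptic on all of
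$\lag$, and $h_0>0$ such that for every $N$,
\begin{equation}\label{control}
\norm{Au}\leq C_N\big(\norm{Bu}+h^{-2}\norm{(P-E)u}+h^N\norm u\big)
\end{equation}
for all $h<h_0$, $E\in\RR$ and $u\in C^\infty(X)$.
\end{theorem}

In particular, a normalized $o(h^2)$ quasimode microlocalized on $\lag$
has mass bounded below near every point of $\lag$, whether or not it is
Lagrangian. This contains both parts of Theorem~\ref{theorem:W}. Our
second result is the converse.

\begin{theorem}\label{theorem:holes}
Let $p$ satisfy \ref{hypA} but not \ref{hypC}. There exist a formally
self-adjoint $P$ with principal symbol $p$, satisfying \ref{hypB}, and a
compactly microlocalized family $u$ with
$$
\norm u=1,\qquad Pu=O(h^\infty),\qquad
\emptyset\neq\WF_h u\subsetneq\lag.
$$
One can take $u$ to be Lagrangian if $q$ has no zero in
$\Lambda\setminus\{0\}$, or if $O(h^\infty)$ is replaced by $O(h^3)$.
\end{theorem}

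\begin{corollary}\label{corollary}
For $p$ satisfying \ref{hypA}, the following are equivalent.
\begin{enumerate}
\item Condition \ref{hypC} holds.
\item For every $P$ with principal symbol $p$ satisfying \ref{hypB}, and
every normalized $u$ with $Pu=O(h^\infty)$, the set $\WF_h u\cap\lag$ is
empty or equal to $\lag$.
\item For every such $P$, and every semiclassical measure $\mu$ of a
normalized $u$ with $Pu=o(h^2)$, the set $\supp\mu\cap\lag$ is empty or
equal to $\lag$.
\end{enumerate}
The same is true if only formally self-adjoint $P$ are considered.
\end{corollary}

The definite case of Theorem~\ref{theorem:control} is close to the
results of \cite{AFM}, although the proof is different and does not use
self-adjointness. The main new point is the exact borderline, which is
described neither by convexity nor by nondegeneracy. Consider
$$
I_3+(I_1+\sqrt2 I_2)^2,\qquad I_3+I_1^2-2I_2^2,\qquad
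I_4+(I_1+\sqrt2I_2)^2+I_3^2 .
$$
In none of these examples does $q$ vanish at a nonzero resonance. The
first is isoenergetically degenerate, but the dichotomy holds for it,
whatever cubic terms are added. The dichotomy fails for the second,
which is isoenergetically nondegenerate, and for the third, which is
convex.

\begin{remark}
The factor $h^{-2}$ in \eqref{control} is optimal whenever
$\Lambda\neq\{0\}$. Indeed, in the model of \S\ref{section:model}, any
smooth function of $k\cdot x$ with $k\in\Lambda$ is an $O(h^2)$
quasimode at energy $f_h(0)$. Nor can \ref{hypB} simply be dropped: the
operator $hD_1+h^2D_2^2-h\cos x_2$ has quasimodes concentrating at
$x_2=0$ (compare the example of Wunsch reported in \cite{AFM}).
\end{remark}

Both theorems come down to unique continuation for equations
\begin{equation}\label{limit}
\big(q(D)+\beta\cdot D+V\big)w=0\quad\text{on }\torus^m,\qquad
\beta\in\RR^m,\ V\in C^\infty(\torus^m),
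\end{equation}
where $D=-i\nabla$ and $\torus^m$ is dual to a sublattice of $\Lambda$.
In \S\ref{section:control} we extract a distributional solution of
\eqref{limit} from a sequence violating \eqref{control}. The extraction
borrows the idea of Sch'nol's theorem and of the method of limit
operators \cite{RRS}, applied on the Fourier side. It replaces the
iterated reduction to sublattices in \cite{AM,AFM,BurqZhu}.

In \S\ref{section:holes} we construct solutions of \eqref{limit} that
vanish on an open set. In the hardest case we use the idea of Kumano-go
\cite{Kumanogo} of chaining together rotating modes outside a cylinder.
For non-uniqueness examples for Schr\"odinger equations see
\cite{LZ,Takase} and the recent paper \cite{Invisible}; for the wave
equation, Liao--L\"u--Zhang \cite{LLZ} obtain a real potential. We need
a real potential, periodicity, and corrections to all orders in $h$, so
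we give the construction in full.

\section{Proof of the control estimate}\label{section:control}

\subsection{Unique continuation}
\begin{lemma}\label{lemma:ucp}
Let $q$ be a real quadratic form on $\RR^m$, $m\geq1$, which is
definite, or else has rank one and no zero in $\ZZ^m\setminus\{0\}$. A
distribution $w$ that solves \eqref{limit} and vanishes on a nonempty
open set is zero.
\end{lemma}

\begin{proof}
If $q$ is definite, then $w$ is smooth, and the claim is the unique
continuation theorem for second order elliptic operators with real
principal part \cite[Theorem~17.2.6]{Hormander}.

Otherwise $q(\xi)=\pm(\gamma\cdot\xi)^2$, where the components of
$\gamma$ are rationally independent. Every half-line with direction
$\gamma$ is dense in $\torus^m$, so it suffices to propagate the
vanishing of $w$ along such half-lines.\footnote{This is unique
continuation for the Schr\"odinger equation in one space dimension, cf.\
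\cite{Isakov}. We include the Carleman argument because $w$ is only a
distribution and there are extra variables.} Lift to $\RR^m$, and take
linear coordinates $(y,z)\in\RR\times\RR^{m-1}$ with
$\pa_y=\gamma\cdot\nabla$. After multiplying $w$ by a suitable
$e^{icy}$, we have
$$
Lw=0,\qquad L=D_y^2+\beta'\cdot D_z+V',
$$
with $\beta'$ real and $V'$ smooth. Suppose that $w=0$ for
$\abs y,\abs z<\ep$, and let $y_0>0$. We show that $w=0$ near $(y_0,0)$.

If $w\in H^{-s}_{\rm loc}$ with $s\geq0$, the equation gives
$\pa_y^iw\in H_{\rm loc}^{-s-\lceil i/2\rceil}$ for all $i$, by
induction. For the dual variables $(\eta,\zeta)$ and $N\geq s+2$ we have
$$
\langle\eta\rangle^{2N}\langle(\eta,\zeta)\rangle^{-s-N}
\geq\langle\eta\rangle^2\langle\zeta\rangle^{-s-N}.
$$
Hence $w$ lies locally in $H^2(\RR_y;H_z^{1-\sigma})$ for some integer
$\sigma$. Put $\cH=L^2(\RR_y;H_z^{-\sigma})$.

Let $\tilde y=y-y_0-2$ and $\Phi=\tilde y^2/2-M\abs z^2$. Then
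$$
e^{\tau\Phi}Le^{-\tau\Phi}=S_1+iS_2+(V'-2iM\tau\beta'\cdot z),
$$
where $S_1=D_y^2-\tau^2\tilde y^2+\beta'\cdot D_z$ and
$S_2=\tau(\tilde yD_y+D_y\tilde y)$ are symmetric on $\cH$. We have
$i[S_1,S_2]=4\tau D_y^2+4\tau^3\tilde y^2$. So if $f$ is a test function
in $\Omega=(-\ep,y_0+1)\times\{\abs z<\ep\}$, where
$\abs{\tilde y}\geq1$, then
$\norm{(S_1+iS_2)f}_{\cH}\geq2\tau^{3/2}\norm f_{\cH}$. The remaining
term is $O(\tau)\norm f_{\cH}$. Thus, for large $\tau$,
\begin{equation}\label{carleman}
\tau^{3/2}\norm{e^{\tau\Phi}f}_{\cH}\leq\norm{e^{\tau\Phi}Lf}_{\cH}.
\end{equation}
By density this applies to $f=\chi w$, where
$\chi\in C_c^\infty(\Omega)$ equals $1$ near
$[0,y_0+\frac12]\times\{\abs z\leq\ep/2\}$. On the support of
$Lf=[L,\chi]w$, either $y\geq y_0+\frac12$ or $\abs z\geq\ep/2$. Hence
$\Phi\leq9/8$ there if $M$ is large, and the right side of
\eqref{carleman} is $O(e^{3\tau/2})$. For
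$\psi\in C_c^\infty(\{\Phi>7/4\})$, multiplication by
$\psi e^{-\tau\Phi}$ has norm $O(e^{-7\tau/4})$ on $\cH$. Letting
$\tau\to\infty$ gives $\psi f=0$. Since $\Phi(y_0,0)=2$, we are done.
\end{proof}

\subsection{The model case}\label{section:model}
On $\torus^n$, consider
\begin{equation}\label{model}
\tilde P=f_h(hD)+h^2r(x,hD;h),\qquad f_h(\xi)=p(\xi)+hp_1(\xi;h).
\end{equation}
Here $p$ and $p_1$ are real, and $p,p_1,r$ are bounded in $C_c^\infty$
uniformly in $h$. We use the left quantization, and normalize the
measure on $\torus^n$ so that $\norm v^2=\sum_k\abs{\hat v(k)}^2$.

\begin{proposition}\label{proposition:model}
Assume \ref{hypC}, and let $0\neq b\in C^\infty(\torus^n)$. There exist
$\delta,C>0$ such that
$$
\norm v\leq C\norm{bv}+Ch^{-2}\norm{(\tilde P-E)v}
$$
whenever $h<\delta$, $E\in\RR$ and
$\supp\hat v\subset\{\abs{hk}\leq\delta\}$.
\end{proposition}

\begin{proof}
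If not, there are $h_j\to0$, $E_j\in\RR$ and normalized $v_j$, with
$\supp\hat v_j\subset\{\abs{h_jk}\leq1/j\}$, such that $bv_j\to0$ and
$h_j^{-2}(\tilde P-E_j)v_j\to0$. We pass to subsequences freely. We may
assume that $r(\cdot,0;h_j)\to V$ in $C^\infty$. Writing
$r(x,\xi)-r(x,0)=\sum r_i(x,\xi)\xi_i$, we see that
$r(x,h_jD;h_j)v_j-Vv_j\to0$. Therefore
$$
g_j:=(F_j(D)+V)v_j\to0,\qquad F_j(k)=h_j^{-2}\big(f_{h_j}(h_jk)-E_j\big).
$$
Choose positive $\ep_j\to0$ with
$\norm{g_j}^2+\norm{bv_j}^2\leq\ep_j^2$.

Let $e_k=e^{ik\cdot x}$ and
$C_n=\sum_{l\in\ZZ^n}\langle l\rangle^{-2n}$. Every $g\in L^2$ satisfies
$\sum_k\norm{e_{-k}g}_{H^{-n}}^2=C_n\norm g^2$. Consequently,
\begin{multline*}
\sum_k\Big(\norm{e_{-k}v_j}_{H^{-n}}^2
+\ep_j^{-2}\norm{e_{-k}g_j}_{H^{-n}}^2
+\ep_j^{-2}\norm{e_{-k}bv_j}_{H^{-n}}^2\Big)\\
\leq\sum_k2C_n\abs{\hat v_j(k)}^2 .
\end{multline*}
The same inequality must hold between the individual terms for some
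$k=k_j$ with $\hat v_j(k_j)\neq0$. Set $w_j=e_{-k_j}v_j/\hat v_j(k_j)$.
Then $w_j$ is bounded in $H^{-n}$, $\hat w_j(0)=1$, and
\begin{equation}\label{recentred}
(F_j(k_j+D)+V)w_j\to0,\qquad bw_j\to0\qquad\text{in }H^{-n}.
\end{equation}
Let $w$ be a weak limit of $w_j$. Then $\hat w(0)=1$ and $bw=0$.

The zeroth Fourier coefficient in \eqref{recentred} shows that
$F_j(k_j)$ has a finite limit $a$. Since $h_jk_j\to0$, Taylor's formula
gives, for each fixed $l\in\ZZ^n$,
$$
F_j(k_j+l)=a+\beta_j\cdot l+q(l)+o(1),\qquad
\beta_j=h_j^{-1}\nabla f_{h_j}(h_jk_j).
$$
By a diagonal argument we may assume that, for each $l$, the sequence
$\beta_j\cdot l$ converges or tends to infinity in modulus. The $l$ for
which it converges form a subgroup $\Gamma$, and $\ZZ^n/\Gamma$ is
torsion-free. Since $h_j\beta_j\to\omega$, we have
$\Gamma\subset\Lambda$. After a change of basis of $\ZZ^n$ we may take
$\Gamma=\ZZ^m\times\{0\}$. Then $\beta_j\cdot l\to\beta\cdot l$ on
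$\Gamma$ for some $\beta\in\RR^m$.

By \eqref{recentred}, $F_j(k_j+l)\hat w_j(l)\to-\widehat{Vw}(l)$ for
every $l$. For $l\notin\Gamma$ this forces $\hat w(l)=0$, so $w$ depends
only on $x_1,\dots,x_m$. For $l\in\Gamma$ it says that
$$
\big(q(D)+\beta\cdot D+a+\langle V\rangle\big)w=0\quad\text{on }\torus^m,
$$
where $\langle V\rangle$ is the average of $V$ over $x_{m+1},\dots,x_n$.
If $m=0$, then $w=1$, contradicting $bw=0$. If $m\geq1$, then $w$
vanishes on the projection of $\{b\neq0\}$ to $\torus^m$. By \ref{hypC},
Lemma~\ref{lemma:ucp} applies to the restriction of $q$ to $\RR^m$.
Hence $w=0$, contradicting $\hat w(0)=1$.
\end{proof}

\subsection{The general case (proof of
Theorem~\ref{theorem:control})}\label{section:general}
As in \cite[\S3.2]{Wunsch}, we use the following result of
Hitrik--Sj\"ostrand \cite[Theorem~2.4]{HS}. The map
$(x,\xi)=(\theta,I)$ is quantized, near all of $\lag$, by a microlocally
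unitary Fourier integral operator which takes values in Floquet periodic
functions and transports Weyl symbols modulo $O(h^2)$.\footnote{It is
stated in \cite{HS} for analytic data. The smooth case is the same, with
$O(h^\infty)$ errors: local unitary quantizations with this property
differ to leading order by unimodular constants, which define a flat
line bundle.} Multiplying by $e^{-i\alpha_h\cdot x}$, where
$\alpha_h\in[0,1)^n$ is the Floquet exponent, we obtain
$U:L^2(X)\to L^2(\torus^n)$. Near $\xi=0$, the symbol of $UPU^*$ is
\begin{equation}\label{egorov}
p(\xi)+h\big(p_1+\alpha_h\cdot\nabla p(\xi)\big)+O(h^2).
\end{equation}
By \ref{hypB}, $UPU^*$ agrees there with an operator $\tilde P$ of the
form \eqref{model}.

Choose $b\neq0$ so that $UBU^*$ is elliptic on $\supp b\times\{0\}$, and
take $\delta$ from Proposition~\ref{proposition:model}. Shrink $\delta$
so that this ellipticity and the preceding statements hold on a
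neighborhood of $\abs\xi\leq\delta$. Let $\chi_1,\chi_2,\ldots\in
C_c^\infty(\{\abs\xi<\delta\})$, with $\chi_1=1$ for
$\abs\xi\leq\delta/2$ and $\chi_{i+1}=1$ near $\supp\chi_i$. Since
$\chi_i(hD)$ commutes with $f_h(hD)$, the commutator
$[\tilde P,\chi_i(hD)]$ is $O(h^3)$, and it is microsupported in
$\supp\chi_i$. The proposition, applied to $\chi_i(hD)Uu$, therefore
gives
\begin{multline*}
\norm{\chi_i(hD)Uu}\leq C_i\big(\norm{Bu}+h^{-2}\norm{(P-E)u}
+h\norm{\chi_{i+1}(hD)Uu}\big)\\+O(h^\infty)\norm u.
\end{multline*}
Iterating $N$ times proves \eqref{control} with
$A=U^*\chi_1(hD)U$.\qed

\section{Quasimodes with holes}\label{section:holes}

\subsection{The limiting equation}\label{section:limit}
\begin{proposition}\label{proposition:holes}
Let $q$ be a real quadratic form on $\RR^m$ which either
\begin{enumerate}[label=(\alph*)]
\item takes both signs, or
\item is semidefinite, degenerate, and of rank at least two.
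\end{enumerate}
Then for some $\beta\in\RR^m$ and some real $V\in C^\infty(\torus^m)$,
equation \eqref{limit} has a smooth solution $v\neq0$ that vanishes on a
nonempty open set $\ocal$. In case (a) one can take $\beta=0$.
\end{proposition}

\begin{proof}[Proof in case (a)]
Diagonalizing $q$ shows that the vectors $\ell$ with $q(\ell)=0$ and
$\nabla q(\ell)\neq0$ span $\RR^m$. Choose a basis
$\ell_1,\dots,\ell_m$ of such vectors, so long that
$Z=\{x:\abs{\ell_i\cdot x}\leq1\text{ for all }i\}$ lies in the open
unit ball. Let $f\geq0$ be smooth with zero set $[-1,1]$, and put
$w=\sum f(\ell_i\cdot x)$. Then $q(D)w=0$, and $w$ vanishes exactly on
$Z$. Take $0\leq\chi\leq1$, supported in the unit ball and equal to $1$
near $Z$. The function $v=\chi w+1-\chi$ on $\torus^m$ vanishes on $Z$,
is positive elsewhere, and satisfies $q(D)v=0$ near $Z$. So
$V=-q(D)v/v$, extended by zero, is real and smooth.
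\end{proof}

Case (b) needs some preparation. We may assume that $q\geq0$ and, after
permuting coordinates, that $q$ is definite in $\xi'=(\xi_1,\xi_2)$.
Completing the square,
$$
q(\xi',\xi'')=\abs{G(\xi'+K\xi'')}^2+q_0(\xi''),
$$
where $G$ is invertible and $q_0\geq0$ is degenerate. Define
$(y,s)\in\RR^2\times\torus^{m-2}$ by $x'=G^Ty$ and $x''=s+K^TG^Ty$. For
small $r_0$ these are coordinates on a tube $\{\abs y<r_0\}$ in
$\torus^m$. Let $\beta=(0,\beta_0)$, where $\beta_0$ is any vector not
orthogonal to $\ker q_0$. In the tube,
$$
L_0:=q(D)+\beta\cdot D=-\Delta_y+q_0(D_s)+\beta_0\cdot D_s.
$$
Writing $y=r_0e^{-t}(\cos\varphi,\sin\varphi)$, we get
$$
\cP:=\abs y^2L_0=-\pa_t^2-\pa_\varphi^2+e^{-2t}S(D_s),\qquad
S(\ell)=r_0^2\big(q_0(\ell)+\beta_0\cdot\ell\big).
$$
On $\ker q_0$ the function $S$ is linear and nonzero. Rounding a point
of $\ker q_0$ to the lattice, we find for each $\lambda\geq1$ an
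$\ell\in\ZZ^{m-2}$ with
\begin{equation}\label{rounding}
S(\ell)=-\lambda+O(1),\qquad \abs\ell=O(\lambda).
\end{equation}

A \emph{mode} is a function $a(t)e^{i(k\varphi+\ell\cdot s)}$ with $a>0$
and $(k,\ell)\in\ZZ\times\ZZ^{m-2}$. It is annihilated by $\cP+V_0(t)$
exactly when
\begin{equation}\label{ode}
a''=\sigma a,\qquad\sigma=k^2+e^{-2t}S(\ell)+V_0.
\end{equation}
In particular, every mode is annihilated by $\cP+V_0$ for some real
$V_0$.

We shall pass through an infinite sequence of modes as $t\uparrow1$. A
family of functions indexed by $j\to\infty$ is called \emph{tame} if
each derivative, including the zeroth, is $O(j^N)$ for some $N$. It is
\emph{negligible} if each derivative is $O(j^{-\infty})$. A
\emph{window} is an interval $\{\abs{t-c}\leq d\}\subset(0,1)$ with
$d=j^{-2}/3$, and its \emph{core} is $\{\abs{t-c}\leq d/2\}$. The next
lemma exchanges one mode for another while keeping the potential real.

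\begin{lemma}\label{lemma:glue}
Let $v_\pm$ be modes annihilated by $\cP+V_0(t)$ on a window, with $V_0$
real. Suppose that $k_\pm$, $\ell_\pm$ and $a_\pm'/a_\pm$ are tame, that
$a_+(c)=a_-(c)$, and that
$$
\frac{a_+'}{a_+}-\frac{a_-'}{a_-}\geq\frac{j^3}4,\qquad
\abs{\sigma_+-\sigma_-}\leq4j^6,\qquad (k_+-k_-)^2\geq8j^6 .
$$
For large $j$ there is a smooth solution of $(\cP+V_0+V_1)v=0$ on the
window, with $V_1$ real and negligible, such that:
\begin{enumerate}
\item on the core, $v=v_-+v_+$ and $V_1=0$;
\item for $d/2\leq\pm(t-c)\leq d$, we have $v=v_\pm e^{\psi_\pm}$ with
$\psi_\pm$ negligible;
\item $\psi_\pm$ and $V_1$ vanish near the ends of the window.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify $v_-+v_+$ on $[c-d,c-d/4]$. The other side is treated in the
same way, with $v_+$ and $v_-$ interchanged. On this interval
$\ep=a_+/a_-$ is at most $e^{-j/48}$ and has tame logarithmic
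derivative, so it is negligible. Set
\begin{gather*}
\vartheta=(k_+-k_-)\varphi+(\ell_+-\ell_-)\cdot s,\\
g=(k_+-k_-)^2+r_0^2e^{-2t}q_0(\ell_+-\ell_-),\qquad
\gamma=\sigma_+-\sigma_--g.
\end{gather*}
Then $g$ and $\gamma$ are tame, and $\gamma\leq-4j^6$. For
$v=v_-e^{\psi(t,\vartheta)}$, the potential $V_1=-(\cP+V_0)v/v$ is
\begin{equation}\label{potential}
V_1=\psi_{tt}+\psi_t^2+2\frac{a_-'}{a_-}\psi_t
+g(\psi_{\vartheta\vartheta}+\psi_\vartheta^2)+i\gamma\psi_\vartheta .
\end{equation}
If $\psi=f+i\phi$ with $f,\phi$ real, then $V_1$ is real exactly when
\begin{equation}\label{real}
(\gamma+2g\phi_\vartheta)f_\vartheta+2\phi_tf_t
=-\phi_{tt}-2\frac{a_-'}{a_-}\phi_t-g\phi_{\vartheta\vartheta}.
\end{equation}

Let $\chi(t)$ be a tame real cutoff, equal to $0$ to the left of
$\Sigma=[c-0.8d,\,c-0.6d]$ and to $1$ to the right of it. Define
$$
f_0+i\phi=\chi\log(1+\ep e^{i\vartheta}).
$$
Both $f_0$ and $\phi$ are negligible; $f_0$ is even in $\vartheta$ and
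$\phi$ is odd. They satisfy \eqref{real} for $t\notin\Sigma$, where they
describe the exact solutions $v_-$ and $v_-+v_+$. With $f=f_0+f_1$,
division by $\gamma+2g\phi_\vartheta\leq-1$ turns \eqref{real} into
\begin{equation}\label{transport}
\pa_\vartheta f_1+H_1\pa_tf_1=H_0 .
\end{equation}
Here $H_0$ and $H_1$ are real, negligible, and odd and $2\pi$-periodic
in $\vartheta$, and $H_0=0$ for $t\notin\Sigma$.

Extend $H_1$ to all $t$ using a tame cutoff that equals $1$ within $d/10$
of $\Sigma$. Solve \eqref{transport} on $\RR^2$ along characteristics,
with $f_1(t,0)=0$. The equation is invariant under
$\vartheta\mapsto-\vartheta$ and under
$\vartheta\mapsto2\pi-\vartheta$. By uniqueness for the Cauchy problems
on $\vartheta=0$ and on $\vartheta=\pi$, so is $f_1$. Hence $f_1$ is
$2\pi$-periodic. Differentiating \eqref{transport} and using Gronwall's
inequality over one period shows that $f_1$ is negligible. Over a period
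the characteristics move by $O(j^{-\infty})$ in $t$, so $f_1$ is
supported within $d/20$ of $\Sigma$. Thus the cutoff of $H_1$ has no
effect, and $\psi_-=f_0+f_1+i\phi$ has the required properties. By
\eqref{potential}, $V_1$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:holes} in case (b)]
We first record a WKB fact. Suppose that on a compact interval $\sigma$
is tame, $\sigma\geq j^6$ and $\sigma'=O(j^8)$. Then $a''=\sigma a$ has
a positive solution for which $a'/a$ is tame and
\begin{equation}\label{wkb}
-a'/a=(1+O(1/j))\sqrt\sigma .
\end{equation}
Indeed, the equation for $z=-a'/(a\sqrt\sigma)$ is
$z'=\sqrt\sigma\,(z^2-1-\frac12z\sigma'\sigma^{-3/2})$. For a large
constant $C$, the right side is positive at $z=1+C/j$ and negative at
$z=1-C/j$. So the solution equal to $1$ at the right endpoint stays
between these values. Tameness follows by differentiating the equation.

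Let $t_j=1-1/j$ and $k_j=j^4$, and choose $\ell_j$ by \eqref{rounding}
with $\lambda=j^8e^{2t_j}$. Take $V_0=0$. For bounded
$\zeta=j^2(t-t_j)$,
$$
\sigma_j=j^8\big(1-e^{-2(t-t_j)}\big)+O(1)=(2\zeta+o(1))j^6,\qquad
\sigma_{j+1}=(2\zeta-2+o(1))j^6 .
$$
Let $v_j$ be the mode on $1\leq\zeta\leq4$ with frequencies
$(k_j,\ell_j)$ and amplitude $a_j$ as in \eqref{wkb}. The $j$th window
is $\abs{\zeta-3}\leq1/3$, with center $c_j=t_j+3j^{-2}$. The preceding
window is $\abs{\zeta-2}\leq1/3$ up to $o(1)$, so for large $j$ the
windows are disjoint, and they increase to $1$. On the $j$th window,
$$
\frac{a_{j+1}'}{a_{j+1}}-\frac{a_j'}{a_j}
=\big(\sqrt{2\zeta}-\sqrt{2\zeta-2}+o(1)\big)j^3\geq\frac{j^3}4,
$$
while $\sigma_j-\sigma_{j+1}=(2+o(1))j^6$ and
$(k_{j+1}-k_j)^2\geq16j^6$. Fix a large $J$, and normalize the modes
successively so that $a_{j+1}(c_j)=a_j(c_j)$ for $j\geq J$.
Lemma~\ref{lemma:glue} joins $v_j$ to $v_{j+1}$ in the $j$th window.
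Between windows we let $v$ be the appropriate single mode.

For $j>J$ put $M(t)=a_j(t)$ on $[c_{j-1},c_j]$. By \eqref{wkb}, $M$ is
decreasing and $M(c_j)\leq e^{-j}M(c_{j-1})$. On $[c_{j-1},c_j]$ each
derivative of $v$ is $O(j^NM)$ for some $N$, and the potential is
negligible. Hence $v$ and the potential extend smoothly by zero to
$\ocal=\{\abs y<r_0/e\}$.

It remains to join $v_J$ to the constant function $1$. For this we use
an \emph{initial window} $\abs{\zeta+1}\leq1/3$, with $j=J$. On it take
$V_0=4J^6e^{-2(t-t_J)}$, a constant multiple of $\abs y^2$, and take
modes $v_-,v_+$ as in \eqref{wkb} with frequencies $(0,0)$ and
$(k_J,\ell_J)$ and equal amplitudes at the center. Here
$\sigma_-=(4+o(1))J^6$ and $\sigma_+=(4+2\zeta+o(1))J^6$, so
Lemma~\ref{lemma:glue} applies if $J$ is large. To the right of this
window, join $v_+$ to $v_J$ by interpolating their positive amplitudes.
To the left, join $v_-$ to $1$ in the same way, so that $v=1$ for
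$t\leq1/2$. By \eqref{ode} these interpolations require only smooth real
potentials. Finally set $v=1$ outside the tube. Dividing the potential
by $\abs y^2$ gives a real $V\in C^\infty(\torus^m)$ with $(L_0+V)v=0$.
\end{proof}

\subsection{Higher order terms}
Proposition~\ref{proposition:holes} yields $O(h^3)$ quasimodes. We now
account for the rest of the Taylor series of $p$. In this subsection,
\emph{series} means formal power series in $h$ with smooth coefficients.

\begin{proposition}\label{proposition:formal}
Let $\beta,V,v,\ocal$ be as constructed above. Let
$$
L^h=q(D)+\beta\cdot D+\sum_{i\geq1}h^iq_i(D),
$$
where the $q_i$ are real polynomials with $q_i(0)=0$. There exist a
series $v^h=v+O(h)$ vanishing on $\ocal$, a real series $W=O(h)$, and a
series of real vector fields $Y=O(h)$, such that
\begin{equation}\label{formal}
(L^h+V+W+Y\cdot D+D\cdot Y)v^h=0 .
\end{equation}
\end{proposition}

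\begin{proof}
Given $v^h=v+O(h)$, put $R=(L^h+V)v^h=O(h)$ and
$F=\im(\overline{v^h}R)$. Since $L^h+V$ is symmetric, $\int F\,dx=0$.
Suppose that $\Xi=O(h)$ is real and $\dv\Xi=F$, and set
\begin{equation}\label{absorb}
Y=\frac{\Xi}{\abs{v^h}^2},\qquad
W=-\frac{R+(Y\cdot D+D\cdot Y)v^h}{v^h}.
\end{equation}
Then \eqref{formal} holds. Moreover $W$ is real, because
$$
\im\big(\overline{v^h}\,(Y\cdot D+D\cdot Y)v^h\big)
=-\dv\big(\abs{v^h}^2Y\big)=-F.
$$
Our task is to choose $v^h$ and $\Xi$ so that the quotients
\eqref{absorb} are smooth across the zeros of $v$.

\emph{Case (a).} Fix $\ell=\ell_i$. Consider finite sums of functions
$\pi(x)g(\ell\cdot x)$, where $\pi$ is a polynomial and
$g\in C^\infty(\RR)$ vanishes on $[-1,1]$. This space is stable under
differentiation, and
$$
q(D)(\pi g)=-(\nabla q(\ell)\cdot\nabla\pi)\,g'+(q(D)\pi)\,g .
$$
As $\nabla q(\ell)\neq0$, induction on the degree shows that $q(D)$ maps
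the space onto itself. Solving order by order for each $i$, we get
$w^h=w+O(h)$, vanishing on $Z$, with $L^hw^h=0$. Let
$v^h=\chi w^h+1-\chi$. Then $R$ and $F$ are compactly supported in the
connected open set $\{v>0\}$. Since $F$ has integral zero, each
coefficient of $\Xi$ can be taken compactly supported there too.

\emph{Case (b).} Let $w$ be one of the modes used in a window. The
potential $V$ has the same constant value $V_w$ on the cores of the one
or two windows in which $w$ is used. On functions with the $s$-frequency
$\ell$ of $w$, we have $L_0+V_w=-(\Delta_y+\lambda)$ with
$\abs\lambda\geq1$. Let $\cE=y\cdot\nabla_y$. The span of the functions
$\cE^i\pa_y^\alpha w$ is stable under differentiation in $y$ and $s$.
Since $\Delta_y\cE=(\cE+2)\Delta_y$,
$$
(\Delta_y+\lambda)\,\cE^{i+1}\pa_y^\alpha w
=\lambda\big(\cE^{i+1}-(\cE+2)^{i+1}\big)\pa_y^\alpha w .
$$
By induction on $i$, the operator $L_0+V_w$ maps this span onto itself.
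We obtain $w^h=w+O(h)$ with $(L^h+V_w)w^h=0$. Each coefficient of $w^h$
is a finite combination of the $\cE^i\pa_y^\alpha w$, with weights given
by fixed polynomials in $\ell$ and $1/\lambda$. So the coefficients of
$w^h/w$ are tame.

Let $\chi_w(t)$ be a tame cutoff, equal to $1$ on the convex hull of the
cores in which $w$ is used, and supported in the interior of the convex
hull of the corresponding windows. Put
$$
v^h=v+\sum_w\chi_w\,(w^h-w).
$$
Then $R=0$ on all cores, for $t\leq1/2$, and outside the tube. On
$[c_{j-1},c_j]$, each derivative of each coefficient of $v^h$ is
$O(j^NM)$ for some $N$. Thus $v^h$ extends smoothly by zero to $\ocal$.
On the part of this interval outside the cores, $V$ and the coefficients
of $(v^h-v_j^h)/v_j$ are negligible. Hence, coefficientwise and with all
derivatives,
\begin{equation}\label{small}
R=O(j^{-\infty}M),\qquad F=O(j^{-\infty}M^2).
\end{equation}

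We now construct $\Xi$ so that it avoids the zeros of $v$ in the cores.
Let $\langle\cdot\rangle$ denote the mean in $(\varphi,s)$. Choose a tame
real function $\rho(t,\varphi,s)$ with $\langle\rho\rangle=1$, which on
each core is a fixed function of the phase difference $\vartheta$
supported in $\{\cos\vartheta\geq0\}$. Set
\begin{gather*}
\tilde F=e^{-2t}F,\qquad \Phi(t)=-\int_t^1\langle\tilde F\rangle\,dt',\\
e^{-2t}\Xi=\Phi\rho\,\pa_t
+\nabla_{\varphi,s}\Delta_{\varphi,s}^{-1}\big(\tilde F-\pa_t(\Phi\rho)\big).
\end{gather*}
The last parenthesis has mean zero, so $\Xi$ is well defined. Since $dx$
is a constant multiple of $e^{-2t}dt\,d\varphi\,ds$, we have $\dv\Xi=F$.
As $\int F\,dx=0$, both $\Phi$ and $\Xi$ vanish for $t\leq1/2$.

On a core the parenthesis vanishes. There $\Xi$ is supported in
$\{\cos\vartheta\geq0\}$, where $\abs v^2\geq a_+^2+a_-^2$. Thus, for
$t<1$, we have $v\neq0$ on the supports of $R$ and $\Xi$, and indeed
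$\abs v\geq M/2$ there once $j$ is large. Since $M$ is decreasing,
\eqref{small} gives $\Xi=O(j^{-\infty}M^2)$ with all derivatives. So the
coefficients of $Y$ and $W$ in \eqref{absorb} are smooth for $t<1$ and
negligible as $t\uparrow1$. They extend smoothly by zero to $\ocal$.
\end{proof}

\subsection{The general case (proof of Theorem~\ref{theorem:holes})}
It suffices to work on $\torus^n$, with $p=p(\xi)$ cut off to have
compact support. To see this, let $\tilde P$ and $v$ be an example
there, and let $U$ be as in \S\ref{section:general}. Take a formally
self-adjoint $P_0$ with principal symbol $p$, and a self-adjoint
microlocal cutoff $\Pi$ to a small neighborhood of $\lag$. Then
$$
P=P_0+\Pi(U^*\tilde PU-P_0)\Pi,\qquad u=U^*v/\norm{U^*v}
$$
is an example on $X$, with \ref{hypB} following from \eqref{egorov}. If
$v$ is bounded in $C^\infty$, then $u$ is Lagrangian.

Suppose first that $q$ has no zero in $\Lambda\setminus\{0\}$. Choose a
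basis of $\ZZ^n$ in which $\Lambda=\ZZ^m\times\{0\}$. As \ref{hypC}
fails, the restriction of $q$ to $\RR^m$ satisfies (a) or (b). On
uniformly smooth functions of $x_1,\dots,x_m$ we have $\omega\cdot D=0$,
and Taylor's formula gives $h^{-2}p(hD)\sim q(D)+\sum_{i\geq1}
h^iq_i(D)$. Apply Proposition~\ref{proposition:formal}, and sum $v^h$,
$W$ and $Y$ by Borel's lemma, preserving reality and the vanishing on
$\ocal$. Then
$$
\tilde P=p(hD)+h\beta\cdot hD+h^2(V+W+Y\cdot D+D\cdot Y)
$$
is formally self-adjoint, and $\tilde Pv^h=O(h^\infty)$. Because
$Y=O(h)$, its Weyl symbol is $p+h\beta\cdot\xi+O(h^2)$. The family $v^h$
tends to $v\neq0$ in $C^\infty$ and vanishes on
$\ocal\times\torus^{n-m}$, as required.

Now suppose that $q(k)=0$ for some $k\in\Lambda\setminus\{0\}$. We may
assume that $k=(1,0,\dots,0)$, so that
$p(\tau k)=b_3\tau^3+b_4\tau^4+O(\tau^5)$. A bump function of $x_1$ is
then a Lagrangian $O(h^3)$ quasimode of $p(hD)$. To reach $O(h^\infty)$,
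we take $\tilde P=p(hD)+hp_1(hD)+h^2V(x_1)$, where
\begin{align*}
\hbar&=h^{1/3}, & p_1&=-3b_3\hbar\,\xi_1, & V&=-b_3\cos x_1
&&\text{if }b_3\neq0,\\
\hbar&=h^{1/2}, & p_1&=\xi_1^2, & V&=-\cos x_1 &&\text{if }b_3=0 .
\end{align*}
On functions of $x_1$, the operator $h^{-2}\tilde P$ has an expansion in
powers of $\hbar$ whose terms are polynomial in $\eta=\hbar D_1$. The
leading term is, respectively,
$$
b_3(\eta^3-3\eta-\cos x_1)\qquad\text{or}\qquad
\eta^2+b_4\eta^4-\cos x_1 .
$$
It has a nondegenerate local extremum at $(0,\eta_0)$, with $\eta_0=1$
or $0$, so the usual harmonic approximation applies (cf.\ \cite{DS}).
Namely, conjugate by $e^{i\eta_0x_1/\hbar}$ and put $x_1=\hbar^{1/2}z$.
The operator becomes a real constant plus
$\hbar\sum_{i\geq0}\hbar^{i/2}T_i$. Here $\pm T_0$ is a harmonic
oscillator, and the $T_i$ are symmetric differential operators with
polynomial coefficients. The ground state of the oscillator is simple,
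so the Rayleigh--Schr\"odinger equations can be solved to all orders,
with Schwartz functions and real eigenvalue corrections. Sum the
resulting series and cut off near $x_1=0$. We get a normalized $v$ and a
bounded real $E(h)$ with $(\tilde P-h^2E(h))v=O(h^\infty)$. Since
$h/\hbar\to0$, we have $\WF_h v=\{x_1=0,\ \xi=0\}$.\qed

\begin{proof}[Proof of Corollary~\ref{corollary}]
Assume \ref{hypC}. If a point of $\lag$ lies outside $\WF_h u$, choose
$B$ elliptic there with $Bu=O(h^\infty)$. Then \eqref{control} gives
$Au=O(h^\infty)$, so $\WF_h u$ misses $\lag$. The same argument with
$o(1)$ in place of $O(h^\infty)$ applies to $\supp\mu$. If \ref{hypC}
fails, the quasimode of Theorem~\ref{theorem:holes} violates (2). It
also violates (3), since its semiclassical measures are probability
measures supported in $\WF_h u$.
\end{proof}

\begin{remark}
Let $\lag$ be the zero section of $T^*\torus^n$, and let $p=p(\xi)$ be
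isoenergetically nondegenerate. Then \ref{hypC} is necessary for the
conclusion of Theorem~\ref{theorem:W}(1) even if $p_1$ is required to be
constant, as in \cite{Wunsch}. Indeed, our Lagrangian $O(h^3)$ examples
have $p_1=0$, except in case (b). In that case nondegeneracy provides
$\eta\in\ZZ^n$ such that $\beta=\nabla q(\eta)$ does not annihilate the
kernel of $q|_{\Lambda_\RR}$. In the tube write
$\beta\cdot D=b\cdot D_y+\beta_0\cdot D_s$, and construct $v$ with this
$\beta_0$. Let $\tilde v=e^{-i\chi(y)b\cdot y/2}v$, where $\chi$ is
supported in the tube and equals $1$ near $\{\abs y\leq r_0e^{-1/2}\}$.
Then $\tilde v$ solves \eqref{limit} with a smooth, now complex,
potential $\tilde V$. Hence $e^{i\eta\cdot x}\tilde v$ is a Lagrangian
$O(h^3)$ quasimode of $p(hD)-h\,\omega\cdot\eta+h^2(\tilde V-q(\eta))$
that vanishes on an open set.
\end{remark}

\end{document}
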